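\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\Hh}{\mathcal H}
\newcommand{\TA}{\mathrm T_A}
\newcommand{\Lm}{\Lambda^*}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Av}{\mathbf{Av}}
\newcommand{\eps}{\varepsilon}

\title{An Elementary Proof of the Kurlberg--Rudnick Rate Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Hecke quantum unique ergodicity
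rate theorem of Gurevich and Hadani, with the same constant. Earlier proofs
rest on Deligne's theory of weights or on the Riemann hypothesis for curves.
Here the square-root saving comes from counting the roots of one polynomial in
one variable.
\end{abstract}

\section{Introduction}

\subsection{Hannay--Berry model}
Hannay and Berry \cite{HB} quantized the linear symplectic maps of the
two-dimensional torus $\T$. At Planck constant $\hbar=1/p$, with $p$ prime, an
observable $f$ becomes an operator $\pi(f)$ on a $p$-dimensional Hilbert space
$\Hh$, and a matrix $A\in\SL_2(\Z)$ becomes a unitary operator $\rho(A)$.

\subsection{Hecke quantum unique ergodicity}
A hyperbolic $A$ acts ergodically on $\T$, yet some sequences of eigenstates of
$\rho(A)$ fail to equidistribute \cite{FND}. Kurlberg and Rudnick \cite{KR1}
proved equidistribution, at the rate $p^{-1/4}$, for the joint eigenstates
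$\Psi$ of the \emph{Hecke torus} $\TA$, the centralizer of $A$ in $\SL_2(\Fp)$.
Their \emph{rate conjecture} \cite{R} predicts that
\[
\Bigl|\langle\Psi|\pi(f)\Psi\rangle-\int_\T f\Bigr|\le\frac{C_f}{\sqrt p}.
\]

When $\TA$ is split, explicit eigenstates and Weil's bound give this estimate
\cite{DGI,KR2}. Gurevich and Hadani \cite{GH} proved it in general, using a
perverse sheaf attached to the Weil representation and Deligne's theorem on
weights \cite{D}. Kelmer \cite{Ke} expressed the matrix elements as explicit
exponential sums over $\TA$. Kurlberg, Rosenzweig and Rudnick
\cite[Appendix]{KRR} bounded these sums, for non-split tori as well, by Weil's
methods \cite{W}. This last route is the simplest one we know of in the
literature. It leaves the cancellation to the Riemann hypothesis for curves.

\subsection{Elementary approach}
The proof below has three parts, each of which treats split and non-split tori
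together.
\begin{enumerate}
\item In the Cayley coordinate on $\TA$, the Egorov identity turns a matrix
element into a sum $S$ over $\Fp$.
\item An Euler product shows that it suffices to bound from above, with an
arbitrary dependence on $p$ in the error term, the number of $x\in\Fq$ with a
given trace and a given power residue symbol.
\item After the substitution $x=z^p-z$, the points to be counted are roots of a
polynomial in $z$ of small degree, which is found by linear algebra.
\end{enumerate}
No estimate is quoted. We need no curves, Riemann--Roch theorem, derivatives or
Gauss sums, and no formula for the Weil representation.

\subsection{Remarks}
\textbf{Remark 1: Sources.} The formula in the first part is known
\cite{GH,Ke,KRR}. So are the modulus of the character of $\rho$ \cite{H} and the
multiplicities of $\TA$ \cite{Ge}, which we rederive by a standard argument of
character theory. The Euler product is Weil's \cite{W}. The use of an auxiliary
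polynomial is due to Stepanov \cite{St}; see \cite{Sc,Ko1,Ko2} for elementary
treatments of character sums by his method. Raising the auxiliary function to a
power of $p$, in place of differentiating it, is Bombieri's idea \cite{B}, and
his proof also passes from one-sided to two-sided estimates by summing over
twists. Lemma~\ref{count} is a version of his argument in which explicit
monomials replace Riemann--Roch spaces. The contribution of this paper is to
reduce the whole theorem to that one-variable lemma. We also treat the one
degenerate Hecke eigenspace by Parseval's identity, where \cite{GH} appeals to
explicit eigenstates.

\medskip\noindent
\textbf{Remark 2: Kloosterman sums.} For the quadratic character, the sum $S$ of
Proposition~\ref{sum} equals
\[
\sum_{t\in\Fp}\Bigl(\frac{t^2-\Delta}{p}\Bigr)\psi(ct)
=\sum_{y\in\Fp^*}\psi\bigl(\tfrac c2(y+\Delta/y)\bigr).
\]
Thus the theorem contains Weil's bound for these Kloosterman sums, and every
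proof of it must establish or quote an estimate of that strength.

\subsection{Results}
Theorem~\ref{main} is the rate conjecture, for all smooth observables and all
states, with an explicit $C_f$. Theorem~\ref{restated} is its sharp form for a
single Fourier mode, with the bound $2\sqrt p$ of \cite{GH}.

\subsection{Structure of the paper}
Sections~\ref{classical}--\ref{hecke} describe the model and state the theorem.
Section~\ref{proof} proves it. Two short lemmas of linear algebra are proved in
Appendix~\ref{app}.

\section{Classical Torus}\label{classical}
Give $\T$ total volume $1$. Identify its lattice of characters $\Lm$ with
$\Z^2$, with the symplectic form $\omega(\xi,\eta)=\xi_1\eta_2-\xi_2\eta_1$. A
function $f\in C^\infty(\T)$ has rapidly decreasing Fourier coefficients
$\hat f(\xi)$, and $\hat f(0)=\int_\T f$.

Fix a hyperbolic automorphism of $\T$, and let $A\in\SL_2(\Z)$ be its action on
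$\Lm$. Put
\[
Q(\xi)=\omega(\xi,A\xi).
\]
Since $A$ has no rational eigenvector, $Q(\xi)$ is a non-zero integer for every
$\xi\ne0$. This is the only consequence of hyperbolicity that we use.

\section{Quantization of the Torus}\label{quant}
Throughout, $p$ is an odd prime not dividing $\Tr(A)^2-4$. Let
$\psi(t)=e^{2\pi it/p}$, $V=\Lm/p\Lm$ and $\Hh=L^2(\Fp)$.

\subsection{Observables}
For $v\in V$ define the unitary operator
\[
(\pi(v)\Psi)(x)=\psi\bigl(-v_2x-\tfrac12v_1v_2\bigr)\Psi(x+v_1).
\]
One checks directly that
\begin{equation}\label{heis}
\pi(v+w)=\psi\bigl(\tfrac12\omega(v,w)\bigr)\pi(v)\pi(w),
\qquad \Tr\pi(v)=0\quad(v\ne0).
\end{equation}
Hence the $p^2$ operators $\pi(v)$ form an orthogonal basis of $\End(\Hh)$ for
the Hilbert--Schmidt norm, with $\|\pi(v)\|_2^2=p$. For $f\in C^\infty(\T)$ put
$\pi(f)=\sum_{\xi\in\Lm}\hat f(\xi)\pi(\xi)$.

\subsection{Symmetries}
The group $\SL_2(\Fp)$ acts unitarily on $\Hh$ by the Weil representation
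$\rho$, which satisfies the \emph{Egorov identity}
\begin{equation}\label{egorov}
\rho(B)\pi(v)\rho(B)^{-1}=\pi(Bv).
\end{equation}
So $\pi$ is an irreducible representation of the quantum torus whose class is
fixed by $\SL_2(\Z)$, and this is the model of \cite{GH}. The proof applies to
any unitary representation $\rho$ of the subgroup $\TA$ that satisfies
\eqref{egorov}.\footnote{Such a representation is easy to produce. By
Lemma~\ref{torus}, $\TA$ has a generator $B$. The $*$-automorphism
$\pi(v)\mapsto\pi(Bv)$ of $\End(\Hh)$ is conjugation by a unitary operator,
which can be rescaled so that its $|\TA|$-th power is the identity.}

\section{Hecke Quantum Unique Ergodicity}\label{hecke}

\subsection{Hecke theory}
Let $\TA$ be the centralizer of $A$ in $\SL_2(\Fp)$. Working modulo $p$, put
\[
J=A-\tfrac12\Tr(A),\qquad \Delta=\tfrac14\bigl(\Tr(A)^2-4\bigr)\in\Fp^*,
\]
so that $J^2=\Delta$. Fix $\delta\in\Fb$ with $\delta^2=\Delta$, and define
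$\eps=\pm1$ by $\delta^p=\eps\delta$. The torus is \emph{split} when $\eps=1$.
Write
\[
d=p-\eps,\qquad \mu_d=\{b\in\Fb:b^d=1\},\qquad \phi(x)=\frac{x+\delta}{x-\delta}.
\]

\begin{lemma}[Cayley coordinate]\label{torus}
The map $t\mapsto B_t=(t+J)(t-J)^{-1}$ is a bijection from
$\{t\in\Fp:t^2\ne\Delta\}$ onto $\TA\smallsetminus\{I\}$, and every $B_t-I$ is
invertible. There is an isomorphism $\TA\simeq\mu_d$ sending $B_t$ to $\phi(t)$.
\end{lemma}

The proof is in Section~\ref{ptorus}. We use this isomorphism to identify the
characters of $\TA$ with those of $\mu_d$.

\subsection{The theorem}
For $X\in\End(\Hh)$ let
\[
\Av(X)=\frac1d\sum_{B\in\TA}\rho(B)X\rho(B)^{-1}.
\]

\begin{theorem}[Hecke quantum unique ergodicity]\label{main}
For every $f\in C^\infty(\T)$ and every unit vector $\Psi\in\Hh$,
\[
\Bigl|\langle\Psi|\Av(\pi(f))\Psi\rangle-\int_\T f\Bigr|\le\frac{C_f}{\sqrt p},
\qquad
C_f=\sum_{\xi\ne0}|\hat f(\xi)|\max\bigl(3,|Q(\xi)|^{1/2}\bigr)<\infty .
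\]
\end{theorem}

If $\Psi$ is a Hecke eigenstate, then
$\langle\Psi|\Av(X)\Psi\rangle=\langle\Psi|X\Psi\rangle$, and the theorem is the
rate conjecture.

\section{Proof of the Rate Conjecture}\label{proof}

\subsection{Preparation stage}
We prove the following sharper statement, in which $\|\cdot\|$ is the operator
norm.

\begin{theorem}[Restatement for one Fourier mode]\label{restated}
Let $\xi\in\Lm$ and suppose that $p\nmid Q(\xi)$. Then:
\begin{enumerate}
\item For every character $\chi$ of $\TA$,
\[
\Bigl|\sum_{B\in\TA}\Tr\bigl(\rho(B)\pi(\xi)\bigr)\chi(B)\Bigr|\le2\sqrt p .
\]
\item $\|\Av(\pi(\xi))\|\le2\sqrt p/d$.
\end{enumerate}
\end{theorem}

This implies Theorem~\ref{main}. Indeed, let $\xi\ne0$. If $p\nmid Q(\xi)$, then
$\|\Av(\pi(\xi))\|\le2\sqrt p/(p-1)\le3/\sqrt p$. If $p\mid Q(\xi)$, then
$|Q(\xi)|\ge p$, so $\|\Av(\pi(\xi))\|\le1\le|Q(\xi)|^{1/2}/\sqrt p$. Now sum
over the Fourier series of $f$.

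\subsection{The trace function}
Fix $\xi$ with $p\nmid Q(\xi)$, and put
\[
F(B)=\Tr\bigl(\rho(B)\pi(\xi)\bigr),\qquad c=Q(\xi)/(4\Delta)\in\Fp^*.
\]
Decompose $\Hh=\bigoplus_\chi\Hh_\chi$ into eigenspaces of $\TA$.

\begin{lemma}[Trace formula]\label{trace}
There is a character $\chi_0$ of $\TA$ such that:
\begin{enumerate}
\item $\dim\Hh_\chi=1$ for $\chi\ne\chi_0$, and $\dim\Hh_{\chi_0}=1+\eps$.
\item $F(I)=0$ and $F(B_t)=\eps\,\chi_0(B_t)\,\psi(ct)$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{ptrace}. By Lemmas~\ref{torus} and \ref{trace},
part~1 of Theorem~\ref{restated} is the following estimate, applied to
$\chi\chi_0$.

\begin{proposition}\label{sum}
For every character $\chi$ of $\mu_d$, the sum
\[
S=\sum_{t\in\Fp,\ t^2\ne\Delta}\chi(\phi(t))\,\psi(ct)
\]
satisfies $|S|\le2\sqrt p$.
\end{proposition}

Before proving it, we deduce part~2 of Theorem~\ref{restated} from part~1.

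\medskip\noindent
\textbf{Step 1.} The operator $D=\Av(\pi(\xi))$ commutes with $\rho(\TA)$, so it
is the orthogonal sum of its restrictions $D_\chi$ to the spaces $\Hh_\chi$. The
projector onto $\Hh_\chi$ is $P_\chi=\frac1d\sum_B\overline{\chi(B)}\rho(B)$,
and therefore
\begin{equation}\label{trD}
\Tr D_\chi=\Tr\bigl(P_\chi\pi(\xi)\bigr)=\frac1d\sum_B\overline{\chi(B)}F(B).
\end{equation}
By part~1, $\|D_\chi\|\le2\sqrt p/d$ whenever $\dim\Hh_\chi=1$.

\medskip\noindent
\textbf{Step 2.} It remains to treat $\chi_0$ when $\eps=1$. We have
$D=\frac1d\sum_B\pi(B\xi)$, and the vectors $B\xi\in V$ are distinct by
Lemma~\ref{torus}. Hence $\|D\|_2^2=p/d$. Parseval's identity and \eqref{trD}
give $\sum_\chi|\Tr D_\chi|^2=\frac1d\sum_B|F(B)|^2=(d-1)/d$. Finally,
$d\Tr D_{\chi_0}=\sum_{t\ne\pm\delta}\psi(ct)$ has modulus at most $2$. Since
$d=p-1$,
\[
\|D_{\chi_0}\|^2\le\|D_{\chi_0}\|_2^2
=\frac pd-\sum_{\chi\ne\chi_0}|\Tr D_\chi|^2
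=\frac2d+|\Tr D_{\chi_0}|^2\le\frac{2p+2}{d^2}\le\frac{4p}{d^2}.
\]
This proves part~2. The rest of the section proves Proposition~\ref{sum}.

\subsection{Passage to extension fields}
Let $g\in\Fp[X]$ be monic, with roots $x_1,\dots,x_n$ different from
$\pm\delta$. Put
\[
\tau(g)=\sum_i x_i\in\Fp,\qquad
\nu(g)=\prod_i\phi(x_i)=\frac{g(-\delta)}{g(\delta)}.
\]
From $\delta^p=\eps\delta$ we get $\nu(g)^p=\nu(g)^\eps$, that is,
$\nu(g)\in\mu_d$. Define
\[
\lambda(g)=\psi(c\,\tau(g))\,\chi(\nu(g)),
\]
and set $\lambda(g)=0$ if $g(\delta)g(-\delta)=0$. Then $\lambda$ is completely
multiplicative, and $S=\sum_{\deg g=1}\lambda(g)$.

For $n\ge3$, the map $g\mapsto g-X^{n-3}(X^2-\Delta)$ permutes the monic
polynomials of degree $n$. It preserves $g(\pm\delta)$ and adds $1$ to
$\tau(g)$, so it multiplies $\lambda(g)$ by $\psi(c)\ne1$. Hence
$\sum_{\deg g=n}\lambda(g)=0$ for $n\ge3$, and there are $\alpha,\beta\in\C$
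such that
\[
\prod_{g\text{ irreducible}}\bigl(1-\lambda(g)u^{\deg g}\bigr)^{-1}
=\sum_g\lambda(g)u^{\deg g}=(1-\alpha u)(1-\beta u).
\]
In particular $S=-(\alpha+\beta)$. Taking logarithmic derivatives, we find for
$q=p^n$ that
\begin{equation}\label{powers}
-(\alpha^n+\beta^n)
=\sum_{\substack{g\text{ irreducible}\\ \deg g\,\mid\,n}}
(\deg g)\,\lambda(g)^{n/\deg g}
=\sum_{x\in\Fq}\lambda(g_x),
\end{equation}
where $g_x=\prod_{i=0}^{n-1}(X-x^{p^i})$.

From now on let $4\mid n$. Then $\delta\in\Fq$, and $q=r^2$ with
$r=p^{n/2}\equiv1\pmod d$. For $x\ne\pm\delta$ we have
$\phi(x^p)=\phi(x)^{\eps p}$. Also
$\sum_{i<n}(\eps p)^i=\eps(q-1)/d$. Thus
\[
\tau(g_x)=x+x^p+\dots+x^{p^{n-1}},\qquad \nu(g_x)=\phi(x)^{\eps(q-1)/d}.
\]
For $a\in\Fp$ and $b\in\mu_d$, let $M(a,b)$ be the number of
$x\in\Fq\smallsetminus\{\pm\delta\}$ with
\begin{equation}\label{fiber}
x+x^p+\dots+x^{p^{n-1}}=a,\qquad \phi(x)^{(q-1)/d}=b.
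\end{equation}
Then $\sum_{a,b}M(a,b)=q-2$, and \eqref{powers} becomes
\begin{equation}\label{Msum}
-(\alpha^n+\beta^n)=\sum_{a,b}M(a,b)\,\psi(ca)\,\chi(b)^\eps .
\end{equation}

\subsection{Counting statement}

\begin{lemma}[Counting Lemma]\label{count}
Let $d\ge2$, let $r>1$ be a power of $p$ with $r\equiv1\pmod d$, and put
$q=r^2$. Let $h\in\Fb[Z]$ have degree $e$ and at least one simple root. For all
$a,b\in\Fb$ with $b\ne0$, the system
\begin{equation}\label{system}
z^q=z+a,\qquad h(z)^{(q-1)/d}=b
\end{equation}
has at most $q/d+2er$ solutions $z\in\Fb$.
\end{lemma}

We first show that the lemma implies Proposition~\ref{sum}.

\medskip\noindent
\textbf{Step 1.} Take
\[
h(Z)=(Z^p-Z+\delta)(Z^p-Z-\delta)^{d-1}.
\]
It has degree $pd$, and each root of the first factor is a simple root of $h$.
Suppose that $x\in\Fq\smallsetminus\{\pm\delta\}$ satisfies \eqref{fiber}, and
let $z\in\Fb$ be any of the $p$ solutions of $z^p-z=x$. The first equation of
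\eqref{fiber} telescopes to $z^q-z=a$. Moreover $h(z)=\phi(x)(x-\delta)^d$ and
$(x-\delta)^{q-1}=1$, so $h(z)^{(q-1)/d}=b$. The lemma therefore gives
$pM(a,b)\le q/d+2pdr$, that is,
\[
M(a,b)\le M:=\frac q{pd}+2dr .
\]

\medskip\noindent
\textbf{Step 2.} Since $\sum_a\psi(ca)=0$, we may replace $M(a,b)$ by
$M(a,b)-M$ in \eqref{Msum}. These differences all have the same sign, so
\[
|\alpha^n+\beta^n|\le\sum_{a,b}\bigl(M-M(a,b)\bigr)
=pdM-(q-2)=2pd^2\,p^{n/2}+2 .
\]
This holds for every $n$ divisible by $4$. Hence the power series
\[
\sum_{k\ge1}(\alpha^{4k}+\beta^{4k})u^k
=\frac{\alpha^4u}{1-\alpha^4u}+\frac{\beta^4u}{1-\beta^4u}
\]
converges for $|u|<p^{-2}$, and the right side has no pole in that disc. It
follows that $|\alpha|,|\beta|\le\sqrt p$, and so
$|S|=|\alpha+\beta|\le2\sqrt p$.

\subsection{Proof of the Counting Lemma}
Translating $z$ changes $h$ and $a$ but preserves the form of \eqref{system}. So
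we may assume that $0$ is a simple root of $h$. Put
\[
m=(r-1)/d,\qquad N=h^m .
\]
Then $N$ has degree $em$ and vanishes to order exactly $m$ at $0$. Since
$(q-1)/d=m(r+1)$, every solution of \eqref{system} satisfies
\begin{equation}\label{rules}
(z^r)^r=z+a,\qquad N(z)^r=b/N(z).
\end{equation}

\medskip\noindent
\textbf{Step 1. Two polynomials.} Take coefficients $\gamma_{ijk}\in\Fb$,
indexed by
\[
0\le i<m,\qquad 0\le j<d,\qquad 0\le k<m+e,
\]
and form
\[
G=\sum\gamma_{ijk}\,Z^i\,N^j\,Z^{rk},\qquad
G^*=\sum\gamma_{ijk}^{\,r}\,Z^{ri}\,b^jN^{d-1-j}\,(Z+a)^k .
\]
Raising to the $r$-th power is additive. Hence \eqref{rules} gives
\begin{equation}\label{GG}
N(z)^{d-1}G(z)^r=G^*(z)
\end{equation}
at every solution $z$.

\medskip\noindent
\textbf{Step 2. Making $G^*$ zero.} There are $md(m+e)=(r-1)(m+e)$ unknowns
$\gamma_{ijk}^{\,r}$, and $G^*$ depends linearly on them. As $m(d-1)\le r-2$,
the number of coefficients of $G^*$ is at most
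\[
r(m-1)+e(r-2)+(m+e)=(r-1)(m+e)-(r-2m).
\]
Since $r=dm+1>2m$, there are more unknowns than coefficients. Every element of
$\Fb$ is an $r$-th power, so we can choose the $\gamma_{ijk}$, not all zero,
with $G^*=0$. By \eqref{GG}, every solution of \eqref{system} is then a root of
$G$.

\medskip\noindent
\textbf{Step 3. $G$ is not zero.} The polynomial $Z^iN^jZ^{rk}$ vanishes at $0$
to order exactly $i+mj+rk$. These orders are distinct, because $i<m$ and
$i+mj<r$. Thus $G\ne0$, and the number of solutions is at most
\[
\deg G\le(m-1)+em(d-1)+r(m+e-1)\le rm+2er\le q/d+2er .
\]
This proves the lemma, and with it Proposition~\ref{sum} and
Theorems~\ref{restated} and \ref{main}.\hfill$\blacksquare$

\appendix
\section{Proofs of the Linear Algebra Lemmas}\label{app}

\subsection{Proof of Lemma \ref{torus}}\label{ptorus}
The matrix $J$ is not scalar, so the matrices commuting with $A$ are the $x+yJ$
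with $x,y\in\Fp$. Their determinants are $x^2-\Delta y^2$. Thus $B_t\in\TA$, and
$B_t-I=2J(t-J)^{-1}$ is invertible and determines $t$.

Conversely, let $B=x+yJ\in\TA$ with $B\ne I$. Then $\Delta y^2=x^2-1$, so
$x\ne1$. For $t=\Delta y/(x-1)$ we have $t^2=\Delta(x+1)/(x-1)\ne\Delta$ and
\[
B(t-J)=(xt-\Delta y)+(yt-x)J=t+J .
\]
Hence $B=B_t$, and $|\TA|=1+p-(1+\eps)=d$.

The ring homomorphism $x+yJ\mapsto x+y\delta$ sends $B_t$ to $\phi(t)\ne1$. So
it embeds $\TA$ in $\Fb^{\,*}$, where the only subgroup of order $d$ is
$\mu_d$.\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{trace}}\label{ptrace}
\textbf{Step 1. The character of $\rho$.} Conjugation by $\rho(B)$ on
$\End(\Hh)$ has trace $|\Tr\rho(B)|^2$. By \eqref{egorov} it permutes the basis
$\{\pi(v)\}$, and for $B\in\TA\smallsetminus\{I\}$ it fixes only $\pi(0)$. Hence
$|\Tr\rho(B)|=1$ for these $B$. Consider the function on $\TA$ given by
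\[
\theta=\sum_\chi(\dim\Hh_\chi-1)\,\chi .
\]
It equals $\Tr\rho(B)$ at $B\ne I$, and $p-d=\eps$ at $I$. So $|\theta|=1$
everywhere, and Parseval's identity gives $\sum_\chi(\dim\Hh_\chi-1)^2=1$.
Therefore $\theta=\pm\chi_0$ for a single character $\chi_0$, and the sign is
$\theta(I)=\eps$. This proves part~1 and shows that
$\Tr\rho(B_t)=\eps\chi_0(B_t)$.

\medskip\noindent
\textbf{Step 2. The phase.} Since $\xi\ne0$ in $V$, we have $F(I)=0$ by
\eqref{heis}. For $B\in\TA$ and $w\in V$, the identities \eqref{egorov} and
\eqref{heis} give
\begin{align*}
\Tr\rho(B)&=\Tr\bigl(\pi(Bw)\rho(B)\pi(-Bw)\bigr)
=\Tr\bigl(\rho(B)\pi(w)\pi(-Bw)\bigr)\\
&=\psi\bigl(\tfrac12\omega(w,Bw)\bigr)\Tr\bigl(\rho(B)\pi(w-Bw)\bigr).
\end{align*}
Write $\xi=-2J\eta$ with $\eta\in V$. Then
$Q(\xi)=\omega(\xi,J\xi)=4\Delta\,\omega(J\eta,\eta)$, so
$\omega(J\eta,\eta)=c$. Take $B=B_t$ and $w=(t-J)\eta$. We get
$Bw=(t+J)\eta$, and hence
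\[
w-Bw=\xi,\qquad \tfrac12\omega(w,Bw)=-ct .
\]
Thus $F(B_t)=\psi(ct)\Tr\rho(B_t)$, which together with Step~1 proves
part~2.\hfill$\blacksquare$

\begin{thebibliography}{KRR}

\bibitem[B]{B} Bombieri E., Counting points on curves over finite fields
(d'apr\`es S.\,A.~Stepanov). \emph{S\'eminaire Bourbaki} 1972/73, Exp.~430,
Lecture Notes in Math. 383, Springer (1974), 234--241.

\bibitem[D]{D} Deligne P., La conjecture de Weil II. \emph{Publ. Math. IH\'ES}
52 (1980), 137--252.

\bibitem[DGI]{DGI} Degli Esposti M., Graffi S. and Isola S., Classical limit of
the quantized hyperbolic toral automorphisms. \emph{Comm. Math. Phys.} 167
(1995), 471--507.

\bibitem[FND]{FND} Faure F., Nonnenmacher S. and De Bi\`evre S., Scarred
eigenstates for quantum cat maps of minimal periods. \emph{Comm. Math. Phys.}
239 (2003), 449--492.

\bibitem[Ge]{Ge} G\'erardin P., Weil representations associated to finite
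fields. \emph{J. Algebra} 46 (1977), 54--101.

\bibitem[GH]{GH} Gurevich S. and Hadani R., Proof of the Kurlberg--Rudnick rate
conjecture. \emph{Ann. of Math.} 174 (2011), 1--54; arXiv:math-ph/0404074.

\bibitem[H]{H} Howe R., On the character of Weil's representation. \emph{Trans.
Amer. Math. Soc.} 177 (1973), 287--298.

\bibitem[HB]{HB} Hannay J.\,H. and Berry M.\,V., Quantization of linear maps on
a torus -- Fresnel diffraction by a periodic grating. \emph{Physica D} 1 (1980),
267--290.

\bibitem[Ke]{Ke} Kelmer D., Arithmetic quantum unique ergodicity for symplectic
linear maps of the multidimensional torus. \emph{Ann. of Math.} 171 (2010),
815--879; arXiv:math-ph/0510079.

\bibitem[Ko1]{Ko1} Kopparty S., The Weil bounds (2013), and Elementary bounds on
character sums with polynomial arguments (2019). Lecture notes, \emph{Topics in
Finite Fields}, Rutgers University.

\bibitem[Ko2]{Ko2} Kopparty S., Recovering polynomials over finite fields from
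noisy character values. arXiv:2601.07137 (2026), Section~5.5.

\bibitem[KR1]{KR1} Kurlberg P. and Rudnick Z., Hecke theory and equidistribution
for the quantization of linear maps of the torus. \emph{Duke Math. J.} 103
(2000), 47--77.

\bibitem[KR2]{KR2} Kurlberg P. and Rudnick Z., Value distribution for
eigenfunctions of desymmetrized quantum maps. \emph{Int. Math. Res. Not.}
(2001), 985--1002.

\bibitem[KRR]{KRR} Kurlberg P., Rosenzweig L. and Rudnick Z., Matrix elements
for the quantum cat map: fluctuations in short windows. \emph{Nonlinearity} 20
(2007), 2289--2304; arXiv:math/0701685.

\bibitem[R]{R} Rudnick Z., On quantum unique ergodicity for linear maps of the
torus. \emph{European Congress of Mathematics, Vol.~II (Barcelona, 2000)},
Progr. Math. 202, Birkh\"auser (2001), 429--437.

\bibitem[Sc]{Sc} Schmidt W.\,M., \emph{Equations over Finite Fields: An
Elementary Approach}. Lecture Notes in Math. 536, Springer (1976).

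\bibitem[St]{St} Stepanov S.\,A., The number of points of a hyperelliptic curve
over a finite prime field. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 33 (1969),
1171--1181.

\bibitem[W]{W} Weil A., On some exponential sums. \emph{Proc. Nat. Acad. Sci.
USA} 34 (1948), 204--207.

\end{thebibliography}
\end{document}
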